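# Exact asymptotics for the metric entropy of convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guntuboyina and Sen proved that the $L_p$ metric entropy of the bounded convex functions on a $d$-dimensional cube lies between two constant multiples of $\varepsilon^{-d/2}$. We prove that it is asymptotic to $K_{d,p}\varepsilon^{-d/2}$ and give a variational formula for the constant. The formula also holds on all polytopes and, for subcritical $p$, on all convex bodies. We determine $K_{d,p}^{2/d}$ up to an absolute factor for all $d$ and $p$. Finally, we show that on the ball at the critical exponent the entropy has order $\varepsilon^{-d/2}\sqrt{\log(1/\varepsilon)}$, closing a gap left by Gao and Wellner.

## 1. Known and new results

Let $\Omega\subset\mathbb R^d$ be nonempty, bounded, open and convex, and let $1\le p<r\le\infty$. Write $\mathcal C_r(\Omega)$ for the convex functions on $\Omega$ with $\|f\|_r\le1$. For $X\subset L_p$, let $H(X,\varepsilon)=H_p(X,\varepsilon)$ be the natural logarithm of the least number of closed balls of radius $\varepsilon$ in $L_p$ that cover $X$. The centres are arbitrary elements of $L_p$.

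### Previous results

Bronshtein [4] found the order $\varepsilon^{-d/2}$ for uniformly Lipschitz convex functions. After work of Dryanov [5] for $d=1$, Guntuboyina and Sen [9] proved that for small $\varepsilon$
$$c_d\,\varepsilon^{-d/2}\le H_p\big(\mathcal C_\infty((0,1)^d),\varepsilon\big)\le C_{d,p}\,\varepsilon^{-d/2}.\tag{1}$$
Their proofs give $c_d=d^{-(1/4+o(1))d^2}$ and lose a factor exceeding $2^{p^3d^2}$ in $C_{d,p}$. Guntuboyina [8] extended (1) to $r<\infty$.

Gao and Wellner [6, Theorems 1.1, 1.5, 1.6] treated general domains. They proved $H_p(\mathcal C_r(\Omega),\varepsilon)\asymp\varepsilon^{-d/2}$ whenever
$$\Omega\text{ is a polytope}\qquad\text{or}\qquad \frac1p-\frac1r>\frac{d-1}{d}.\tag{2}$$
For the Euclidean unit ball $\mathbb B$ and $r=\infty$, they found the order $\varepsilon^{-(d-1)p/2}$ when $p>d/(d-1)$. At $p=d/(d-1)$ their bounds are
$$\varepsilon^{-d/2}\lesssim H_p(\mathcal C_\infty(\mathbb B),\varepsilon)\lesssim\varepsilon^{-d/2}(\log(1/\varepsilon))^{(d+1)/2}.$$

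Later work includes localized entropy bounds [11] and sampling numbers [3]. To my knowledge the estimates above are the best previously known for these classes, and convergence of $\varepsilon^{d/2}H$ was not known even for $d=1$.

### New results

Put
$$\alpha=\frac p{2p+d},\qquad s=\frac d{2p+d},\qquad A(f)=\int_\Omega(\det D^2f)^\alpha\,dx ,$$
where the integrand uses the almost everywhere (Alexandrov) Hessian. Note that $1-s=2\alpha$ and $ps=d\alpha$. For $p=1$, $A(f)$ is the affine surface area of the graph of $f$.

**Theorem 1.** There is a constant $\kappa_{d,p}\in(0,\infty)$, independent of $\Omega$ and $r$, such that under (2)
$$\lim_{\varepsilon\to0}\varepsilon^{d/2}H_p(\mathcal C_r(\Omega),\varepsilon)=\kappa_{d,p}\sup_{f\in\mathcal C_r(\Omega)}A(f)^{1/(2\alpha)}\in(0,\infty).$$

Let $K_{d,p}$ be this limit for $\mathcal C_\infty((0,1)^d)$. By scaling, the main theorem of [9] becomes, in its notation,
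$$\log M(\mathcal C([a,b]^d,B),\varepsilon;L_p)=(K_{d,p}+o(1))\left(\frac{B(b-a)^{d/p}}{\varepsilon}\right)^{d/2}.$$

Write $x\approx y$ if $C^{-d}\le x/y\le C^d$ for an absolute constant $C$.

**Theorem 2.** For all $d,p\ge1$ we have $\kappa_{d,p}\approx\min(p,d)^{d/2}$. For $d\ge2$,
$$K_{d,p}\approx\begin{cases}(p/d)^{d/2},&p\le d,\\ (p/d)^{d-1},&p\ge d.\end{cases}$$
For $d=1$, $K_{1,p}=2^{3/2}(p+1)^{(p+1)/(2p)}\kappa_{1,p}\approx\sqrt p$.

In particular, for fixed $p$ the true constant in (1) tends to zero superexponentially in $d$. The constant $\kappa_{d,p}$ is defined in (7) below; we do not obtain a closed form for it.

**Theorem 3.** If $d\ge2$ and $p=d/(d-1)$, then as $\varepsilon\to0$
$$H_p(\mathcal C_\infty(\mathbb B),\varepsilon)\asymp_d\varepsilon^{-d/2}\sqrt{\log(1/\varepsilon)}.$$

This includes the disk with the $L_2$ metric.

### Sources of ideas and standard facts

Obtaining a constant on a model cube and then localizing follows Zador [15] and Gruber [7]. Maximal affine perimeter plays a similar role in Bárány's count of convex lattice polygons [1]. The functional $\Phi$ below is a form of the rate–distortion Lagrangian [2]; a closely related functional is used for products of metric spaces in [10]. Lemma 5 combines the rounding of fractional covers [12] with a time-sharing argument of Shapley–Folkman type. Perturbing a paraboloid by caps is taken from [9].

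We use the following standard facts about convex functions.

- They have a second-order Taylor expansion almost everywhere, and the Hessians of their mollifications converge almost everywhere to the Alexandrov Hessian.
- Convergence in $L_p$ implies locally uniform convergence.
- For Borel sets $E$, $\int_E\det D^2f\le|\partial f(E)|$.

Throughout, $q(x)=|x|^2/2$ and $Q=[-\frac12,\frac12]^d$. The volume of $\mathbb B$ is $v_d\le(2\pi e/d)^{d/2}$.

## 2. An additive substitute for entropy

For a nonempty totally bounded $X\subset L_p(E)$ and $\lambda>0$, define
$$\Phi(X,\lambda)=\log\inf\Big\{\sum_jw_j:\ \sum_jw_je^{-\lambda\|f-y_j\|_p^p}\ge1\text{ for all }f\in X\Big\}.$$
The infimum is over finite families with $w_j>0$ and $y_j\in L_p(E)$. The quantity $\Phi$ is nonnegative, translation invariant, and nondecreasing in $X$ and $\lambda$. It does not increase when the functions are restricted to a subset of $E$.

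Giving the weight $e^{\lambda\varepsilon^p}$ to each centre of an $\varepsilon$-cover shows that
$$\Phi(X,\lambda)\le H(X,\varepsilon)+\lambda\varepsilon^p.\tag{3}$$
Put $\Lambda(a)=\sup_{t>0}(at^s-t)=(1-s)s^{s/(1-s)}a^{1/(1-s)}$. Then
$$\sup_{\lambda>0}(a\lambda^s-\lambda\varepsilon^p)=\Lambda(a)\varepsilon^{-d/2},\tag{4}$$
and for $a>0$ the maximizing $\lambda$ tends to infinity as $\varepsilon\to0$.

**Lemma 4.** Let $E_1,E_2$ be disjoint and $X_i\subset L_p(E_i)$. Then, in $L_p(E_1\cup E_2)$,
$$\Phi(X_1\times X_2,\lambda)=\Phi(X_1,\lambda)+\Phi(X_2,\lambda).$$
A set of two points at distance $\Delta$ has $\Phi\ge\log\big(2/(1+e^{-\lambda(\Delta/2)^p})\big)$.

*Proof.* The product of two admissible families is admissible, which gives "$\le$".

Conversely, write $k(f,y)=e^{-\lambda\|f-y\|_p^p}$ and $Z_i=e^{\Phi(X_i,\lambda)}$. Suppose $\sum w_jk(f,y_j)k(g,z_j)\ge1$ on $X_1\times X_2$. For fixed $g$, the weights $w_jk(g,z_j)$ are admissible for $X_1$, so $\sum w_jk(g,z_j)\ge Z_1$. Hence the weights $w_j/Z_1$ are admissible for $X_2$, and $\sum w_j\ge Z_1Z_2$.

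For two points, add the two constraints and note that each $y_j$ is at distance at least $\Delta/2$ from one of the points. ∎

The next lemma is a converse to (3). It becomes sharp when each piece of the domain contributes little.

**Lemma 5.** Let $E$ be partitioned into finitely many sets $E_i$. Suppose $X\subset L_p(E)$ satisfies $H(X,\varepsilon)=O(\varepsilon^{-d/2})$ and $\limsup_{\lambda\to\infty}\lambda^{-s}\Phi(X|_{E_i},\lambda)\le a_i$ for each $i$. Then
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(X,\varepsilon)\le\Lambda\Big(\sum_i a_i+\max_i a_i\Big).$$

*Proof.* We may assume that the inequalities in the hypothesis are strict. Put $a=\sum a_i$ and $a_*=\max a_i$. Fix $\eta\in(0,1)$, and let $t_j=\eta(1+\eta)^j$ for $0\le j\le J$, where $J$ is chosen so that $at_J^{s-1}\le1$.

Put $n=\varepsilon^{-d/2}$ and $\lambda_j=t_jn^{1/s}$, so that $\lambda_j\varepsilon^p=t_jn$. Let $X_0\subset X$ be an $\eta\varepsilon$-net with $\log|X_0|=O(n)$. Implied constants in this proof do not depend on $\varepsilon$.

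*Lists of approximants.* Fix $i$ and $j$. For small $\varepsilon$ there is an integer $M$ with $\Phi(X|_{E_i},\lambda_j)<M\le a_it_j^sn-1$. So some finitely supported probability measure $\nu$ satisfies
$$\int e^{-\lambda_j\|f-y\|^p}\,d\nu(y)\ge e^{-M}\qquad(f\in X),$$
where the norm is that of $L_p(E_i)$. Points with $\lambda_j\|f-y\|^p\ge M+1$ contribute at most $e^{-M}/2$. Hence each $f$ has a $k\in\{0,\dots,M\}$ with
$$\nu\{y:\ k\le\lambda_j\|f-y\|^p<k+1\}\ge e^{k-M}/(2M+2).$$

For each $k$, draw a list of $\lceil(2M+2)e^{M-k}(1+\log|X_0|)\rceil$ independent samples from $\nu$. For a given $f\in X_0$, the list belonging to its $k$ misses the displayed set with probability at most $1/(e|X_0|)$. We can therefore fix lists for which no $f\in X_0$ is missed.

Put $\theta_{ij}=\theta_{ij}(f)=(k+1)/(t_jn)$. Then $0<\theta_{ij}\le a_it_j^{s-1}$. On $E_i$, the function $f$ is approximated with $p$-th power error at most $\theta_{ij}\varepsilon^p$ by a member of a list of log-cardinality at most
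$$n(a_it_j^s-t_j\theta_{ij})+O(\log n).\tag{5}$$

*Choice of $j$ on each piece.* Fix $f\in X_0$. Start with $j(i)=0$ for all $i$. Raise the indices by one, one at a time in cyclic order, and stop as soon as $\sum_i\theta_{i,j(i)}\le1$. This happens at the latest when all indices equal $J$. The resulting approximation has error at most $\varepsilon$.

If we stop at the start, the main terms of (5) sum to at most $na\eta^s$. Otherwise the last step raised one index from some $j$ to $j+1$. All indices then lie in $\{j,j+1\}$, and $\sum_i\theta_{i,j(i)}>1-a_*t_j^{s-1}$. So the main terms sum to at most
$$n\big((1+\eta)at_j^s-t_j+a_*t_j^s\big)\le n\Lambda((1+\eta)a+a_*).$$

There are only polynomially many (in $n$) ways to select one list for each piece. Thus
$$H(X,(1+\eta)\varepsilon)\le n\max\{a\eta^s,\ \Lambda((1+\eta)a+a_*)\}+O(\log n).$$
Let $\varepsilon\to0$ and then $\eta\to0$. ∎

## 3. Proof of Theorem 1

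### 3.1 The model class

Let $\mathcal D$ consist of the functions $u:\mathbb R^d\to\mathbb R$ that vanish outside $Q$ and for which $q+u$ is convex. Comparison with chords and tangents along coordinate lines gives $|u|\le1/8$. Put $\varphi(\lambda)=\Phi(\mathcal D,\lambda)$.

For a positive definite matrix $G$, a *$G$-cube* is a set $P=x+\rho G^{-1/2}Q$. We regard $G$ as part of the data and define
$$\mathcal D_P=\{\rho^2u(G^{1/2}(\cdot-x)/\rho):u\in\mathcal D\},\qquad \mu(P)=|P|(\det G)^\alpha=(\rho^{2p}|P|)^s.$$
A change of variables gives
$$\Phi(\mathcal D_P,\lambda)=\varphi(\lambda\mu(P)^{1/s}).\tag{6}$$

*Gluing.* Let $P_i$ be a locally finite family of $G_i$-cubes with disjoint interiors. Let $f$ be convex with $D^2f\ge G_i$ on $P_i$, and let $u_i\in\mathcal D_{P_i}$. Then $f+\sum u_i$ is convex. Indeed, the distributional Hessian of $u_i$ is a measure supported in $P_i$ and bounded below by $-G_i1_{P_i}dx$, while that of $f$ is at least $\sum G_i1_{P_i}dx$.

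Subdivide $Q$ into $k^d$ equal cubes. Gluing with $f=q$, Lemma 4 and (6) give $\varphi(k^{d/s}\lambda)\ge k^d\varphi(\lambda)$. Since $\varphi$ is nondecreasing and $(k+1)/k\to1$, it follows that $\liminf_{t\to\infty}t^{-s}\varphi(t)\ge\lambda^{-s}\varphi(\lambda)$ for every $\lambda$. We may therefore define
$$\sigma=\lim_{\lambda\to\infty}\frac{\varphi(\lambda)}{\lambda^s}=\sup_{\lambda>0}\frac{\varphi(\lambda)}{\lambda^s},\qquad\kappa_{d,p}=\Lambda(\sigma).\tag{7}$$
Here $\sigma<\infty$ by (1) and (3). Also $\sigma>0$ by Lemma 4, because $\mathcal D$ has more than one element. Note that $\Lambda(\sigma a)=\kappa_{d,p}a^{1/(2\alpha)}$.

### 3.2 Lower bound

Write $\mathcal F=\mathcal C_r(\Omega)$. First let $f$ be smooth near $\overline\Omega$, with $D^2f>0$ and $\|f\|_r<1$. Fix $\eta\in(0,1)$ and put $G_x=(1-\eta)D^2f(x)$. On every small enough $G_x$-cube centred at $x$,
$$G_x\le D^2f\le(1-\eta)^{-2}G_x.$$

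By Vitali's covering theorem, finitely many disjoint such cubes $P_i\subset\Omega$ cover all of $\Omega$ except a set of measure at most $\eta$. If the cubes are small enough, gluing gives $f+\sum_i\mathcal D_{P_i}\subset\mathcal F$. By Lemma 4, (6) and (7),
$$\liminf_{\lambda\to\infty}\lambda^{-s}\Phi(\mathcal F,\lambda)\ge\sigma\sum_i\mu(P_i)\ge\sigma(1-\eta)^{2d\alpha}\int_{\bigcup P_i}(\det D^2f)^\alpha.$$
Letting $\eta\to0$ shows that the left side is at least $\sigma A(f)$.

Now let $f\in\mathcal F$ be arbitrary, and assume $0\in\Omega$. For $\theta<1$, the function $f_\theta(x)=\theta^{1+d/r}f(\theta x)$ is convex near $\overline\Omega$ and has $\|f_\theta\|_r\le\theta$. Moreover $A(f_\theta)\to A(f)$ as $\theta\to1$. Mollify $f_\theta$ and add a small multiple of $q$. Fatou's lemma then extends the bound $\sigma A(f)$ to every $f\in\mathcal F$.

By (3) and (4),
$$\liminf_{\varepsilon\to0}\varepsilon^{d/2}H(\mathcal F,\varepsilon)\ge\Lambda(\sigma A^*),\qquad A^*=\sup_{\mathcal F}A>0.$$
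In particular, the Gao–Wellner upper bound implies $A^*<\infty$.

### 3.3 Upper bound

**Lemma 6.** For each $\eta\in(0,1)$ there is $\delta>0$ with the following property. If $g$ is convex on $Q$ and $|g-q|\le\delta$, then $g=q+u+2\delta$ on $(1-\eta)Q$ for some $u\in\mathcal D$.

*Proof.* Take a smooth $\chi$ that is compactly supported in the interior of $Q$ and equals 1 on $(1-\eta)Q$. Choose $\delta$ so that $q-4\delta\chi$ is convex. The convex function $\max(g-2\delta,\,q-4\delta\chi)$ equals $g-2\delta$ on $(1-\eta)Q$ and equals $q$ near $\partial Q$. Extend it by $q$ and call the result $q+u$. ∎

Condition (2) remains true with some $p'\in(p,r)$ in place of $p$, so $H_{p'}(\mathcal F,\varepsilon)=O(\varepsilon^{-d/2})$. For measurable $E\subset\Omega$ and small $\varepsilon$, Hölder's inequality and (3) give
$$\Phi(\mathcal F|_E,\lambda)\le C\varepsilon^{-d/2}+\lambda|E|^{1-p/p'}\varepsilon^p.$$
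Optimizing in $\varepsilon$ yields, with $C'$ independent of $E$,
$$\limsup_{\lambda\to\infty}\lambda^{-s}\Phi(\mathcal F|_E,\lambda)\le C'|E|^{s(1-p/p')}.\tag{8}$$

Fix $f\in\mathcal F$ and $\eta\in(0,1)$, and take $\delta$ from Lemma 6. Put $a(x)=(\det D^2f(x))^\alpha$. Almost every $x$ is both a Lebesgue point of $a$ and a point of second-order differentiability of $f$. For such $x$, choose $G_x>D^2f(x)$ with $(\det G_x)^\alpha<a(x)+\eta$. For all small $\rho$, the cube $P=x+\rho G_x^{-1/2}Q$ lies in $\Omega$ and has these properties:

- $\mu(P)\le\eta$ and $\mu(P)\le\int_P(a+\eta)$;
- on $P$, $f$ differs from its second-order Taylor polynomial at $x$ by at most $\delta\rho^2/2$.

Vitali's theorem, in which the eccentricity may depend on the point, gives finitely many disjoint such cubes $P_i$ that cover all but measure $\eta$ of $\Omega$. Let $E_i$ be $P_i$ shrunk about its centre by the factor $1-\eta$. Let $E_0$ be the rest of $\Omega$, so that $|E_0|\le\eta(1+d|\Omega|)$.

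There is an $L_p$-neighbourhood $U$ of $f$ in $\mathcal F$ such that $|g-f|\le\delta\rho_i^2/2$ on $P_i$ for all $g\in U$ and all $i\ge1$. Let $\ell_i$ be the tangent plane of $f$ at the centre $x_i$. For $g\in U$, the function
$$g(y)-\ell_i(y)+\tfrac12\langle(G_{x_i}-D^2f(x_i))(y-x_i),\,y-x_i\rangle$$
is convex. On $P_i$ it is within $\delta\rho_i^2$ of $\frac12\langle G_{x_i}(y-x_i),y-x_i\rangle$. By Lemma 6, $U|_{E_i}$ is contained in a fixed translate of $\mathcal D_{P_i}|_{E_i}$. Hence
$$\Phi(U|_{E_i},\lambda)\le\sigma\mu(P_i)\lambda^s\qquad(i\ge1).$$

Apply Lemma 5, using (8) on $E_0$:
$$\limsup_{\varepsilon\to0}\varepsilon^{d/2}H(U,\varepsilon)\le\Lambda\Big(\sigma(A^*+\eta|\Omega|+\eta)+2C'\big(\eta(1+d|\Omega|)\big)^{s(1-p/p')}\Big).$$
The class $\mathcal F$ is closed and totally bounded in $L_p$, so finitely many such neighbourhoods cover it. The same bound therefore holds for $\mathcal F$. Letting $\eta\to0$ proves Theorem 1. ∎

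## 4. Proof of Theorem 2

In this section $c$ and $C$ denote positive absolute constants.

### 4.1 Lower bound for $\kappa_{d,p}$

Let $\phi(x)=\frac12(\rho^2-|x|^2)_+$ and $b=v_d\rho^d$. Choose $\rho$ so small that $(1-2\rho)^d\ge1/2$ and $b\le1/16$. Take $n=\lfloor1/(8b)\rfloor$ independent uniform points $x_i\in(1-2\rho)Q$.

Let $E_i$ be the part of the ball $x_i+\rho\mathbb B$ that lies in none of the other $n-1$ balls. A given point lies in one of those balls with probability at most $2nb\le1/4$. By Markov's inequality, each $i$ satisfies
$$\int_{E_i}\phi(x-x_i)^p\,dx\ge\tfrac12\|\phi\|_p^p$$
with probability at least $1/2$. Fix a configuration with at least $n/2$ such good indices.

For every set $I$ of good indices, $\max_{i\in I}\phi(\cdot-x_i)$ belongs to $\mathcal D$, where the empty maximum is 0. Indeed, $q+\phi(\cdot-x_i)$ is the maximum of $q$ and an affine function. Restricted to the good sets $E_i$, these functions form a product of two-point sets. With $\lambda=2^{p+1}/\|\phi\|_p^p$, Lemma 4 gives
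$$\varphi(\lambda)\ge\frac n2\log\frac2{1+e^{-1}}\ge\frac1{96b}.$$

Define $\varepsilon$ by $\lambda\varepsilon^p=1/(192b)$. By (4) and (7), $\kappa_{d,p}\ge\varepsilon^{d/2}/(192b)$. With $\theta=p/(p+d)$,
$$\|\phi\|_p^p/b\ge(\theta\rho^2/2)^p(1-\theta)^{d/2}\ge(\theta\rho^2/2)^pe^{-p/2}.$$
Thus $\varepsilon\ge c\theta\rho^2$, and the bound on $v_d$ gives $\kappa_{d,p}\ge(c\min(p,d))^{d/2}$.

### 4.2 Upper bound for $\kappa_{d,p}$

Let $S$ be the set of convex $f$ on $\mathbb R^d$ such that $f-q$ is $\mathbb Z^d$-periodic and $|f-q|\le1$, with the $L_p(Q)$ metric. Periodization embeds $\mathcal D$ isometrically in $S$. By (3), (4) and (7),
$$\kappa_{d,p}\le\liminf_{\varepsilon\to0}\varepsilon^{d/2}H(S,\varepsilon).\tag{9}$$

For $t>0$, consider the Moreau envelope
$$f_t(z)=\min_x\{f(x)+|z-x|^2/(2t)\},\qquad f_0=f.$$
We use these classical properties (see [13]).

- The envelope is continuous in $(t,z)$ for $t\ge0$. For $t>0$ it is $C^1$, with $\partial_tf_t=-|\nabla f_t|^2/2$ and $0\le D^2f_t\le I/t$.
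- Every convex $v$ with $D^2v\le I/t$ is the envelope of a unique closed proper convex function, namely $h(x)=\sup_z\{v(z)-|z-x|^2/(2t)\}$.

We have $q_t=q/(1+t)$ and
$$q(x)+\frac{|z-x|^2}{2t}=q_t(z)+\frac{1+t}{2t}\Big|x-\frac z{1+t}\Big|^2.$$
So for $f\in S$, the difference $f_t-q_t$ is a function on the torus $\mathbb T_t=\mathbb R^d/(1+t)\mathbb Z^d$, bounded by 1 in absolute value. Conversely, by the inversion formula, every convex $v$ with $D^2v\le I/t$ for which $v-q_t$ has these two properties is the envelope of a member of $S$. In particular, **the set $\{f_t:f\in S\}$ is convex**.

#### The case $p>d$

By the inversion formula, $\|f-g\|_\infty\le\|f_1-g_1\|_\infty$. Consider a subset of $\{f_1:f\in S\}$ of uniform diameter at most $\delta\le2$. A difference $w$ of two members has $|w|\le\delta$ and $\|D^2w\|_{\rm op}\le1$, hence $|\nabla w|\le2\sqrt\delta$.

Take a grid in $\mathbb T_1$ with covering radius at most $\sqrt\delta/8$ and at most $(Cd/\delta)^{d/2}$ points. At each grid point, sort the values into four intervals of length $\delta/4$. This splits the subset into at most $\exp((Cd/\delta)^{d/2})$ parts of diameter at most $\delta/2$.

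Iterating from $\delta=2$ gives $H(S,\varepsilon)\le(Cd/\varepsilon)^{d/2}$. Thus $\kappa_{d,p}\le(Cd)^{d/2}$.

#### The case $p\le d$

Since $L_p(Q)$ norms increase with $p$, it suffices to bound the right side of (9) by $(Cp)^{d/2}$ for $2\le p\le2d$. Write $a^\sharp=\operatorname{sgn}(a)|a|^{p/2}$.

*Step 1: an energy estimate.* For $f,g\in S$ and $m\ge1$, put $w=f_t-g_t$ and $I_m(t)=\int_{\mathbb T_t}|w|^m$. Then $\partial_tw=-V\cdot\nabla w$, where
$$V=\tfrac12\nabla(f_t+g_t)=\frac z{1+t}+Y$$
and $Y$ is periodic and Lipschitz in $z$. Substituting $z=(1+t)x$ shows that $I_m$ is locally Lipschitz for $t>0$ and that, for almost every $t$,
$$I_m'(t)=\frac d{1+t}I_m-\int_{\mathbb T_t}Y\cdot\nabla|w|^m=\frac12\int_{\mathbb T_t}|w|^m\Delta(f_t+g_t)\ge0.$$
Thus the metrics $\varrho_t(f,g)=I_p(t)^{1/p}$ are nondecreasing in $t$. Integrating by parts and using $|\Delta w|\le\Delta(f_t+g_t)$, we also get
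$$\int_{\mathbb T_t}|\nabla w^\sharp|^2=-\frac{p^2}{4(p-1)}\int_{\mathbb T_t}|w|^{p-2}w\,\Delta w\le p\,I_{p-1}'(t).\tag{10}$$

*Step 2: a scalar inequality.* With $\beta=\min(1,6/p)$, all real $a,b$ satisfy
$$|a-\beta b|^p\le\tfrac12e^{-4}|a|^p+169e^6|a^\sharp-b^\sharp|^2.\tag{11}$$
If $|a^\sharp-b^\sharp|\le|a^\sharp|/12$, then $|a-b|\le|a|/12$. The left side is then at most
$$(1-11\beta/12)^p|a|^p\le\max(12^{-2},e^{-11/2})|a|^p\le\tfrac12e^{-4}|a|^p.$$
Otherwise $|a^\sharp|,|b^\sharp|\le13|a^\sharp-b^\sharp|$, and (11) follows from $(1+\beta)^p\le e^6$.

*Step 3: chaining backwards in $t$.* Let $X$ be a maximal $3\varepsilon$-separated subset of $S$. By (1), $\log|X|=O_{d,p}(\varepsilon^{-d/2})$. Put
$$1+t_j=e^{j/d},\qquad\delta_j=\varepsilon e^{4j/p}.$$
Let $N_j$ be the least number of $\varrho_{t_j}$-balls of radius $\delta_j$, with centres in $S$, that cover $X$. Then $N_0=|X|$. Since $\varrho_{t_j}^p\le2^pe^j$, we have $N_J=1$ for $J=\lceil p\log(2/\varepsilon)\rceil$.

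Consider one ball at level $j+1$, with centre $g$, and abbreviate $\delta=\delta_{j+1}$. For $f\in X$ in this ball, Hölder's inequality gives
$$I_{p-1}(t_{j+1})\le e^{(j+1)/p}\delta^{p-1}\le\varepsilon^{-1}e^{-3j/p}\delta^p.$$
The interval $(t_j,t_{j+1})$ has length at least $e^{j/d}/d$. By (10) and Markov's inequality, at least half of its points $t$ satisfy
$$\int_{\mathbb T_t}|w^\sharp|^2\le\delta^p,\qquad\int_{\mathbb T_t}|\nabla w^\sharp|^2\le\frac{2pd}\varepsilon e^{-j/d-3j/p}\delta^p.\tag{12}$$
By averaging, in any finite collection of such $f$ some $t$ serves at least half of them. So the points of $X$ in the ball split into at most $1+\log_2|X|$ classes, each satisfying (12) at a common time.

Fix one class and its time $t$. Let $c_0>0$ be defined by $169e^6c_0^2=\frac12e^{-4}$, and put
$$R^2=\frac{Cpd}{\varepsilon}e^{-j/(2d)}.$$
Expand $w^\sharp$ in the characters $e^{2\pi ik\cdot z/(1+t)}$, $k\in\mathbb Z^d$. The part with $|k|>R$ has squared $L_2$ norm at most $(1+t)^2(2\pi R)^{-2}\int|\nabla w^\sharp|^2$. Since $1/d-3/p\le-1/(2d)$, this is at most $(c_0/4)^2\delta^p$ when $C$ is large enough.

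The remaining part lies in a ball of radius $\delta^{p/2}$ in a space of dimension
$$n_j\le v_d(R+\sqrt d/2)^d\le C^d\big((p/\varepsilon)^{d/2}e^{-j/4}+1\big).$$
By the usual volume bound, the class splits into at most $(1+8/c_0)^{n_j}$ groups, in each of which the functions $w^\sharp$ have $L_2$ diameter at most $c_0\delta^{p/2}$.

Pick $\tilde f$ in a group. By convexity of the set of envelopes, some $h\in S$ has $h_t=(1-\beta)g_t+\beta\tilde f_t$. For every $f$ in the group, apply (11) with $a=f_t-g_t$ and $b=\tilde f_t-g_t$ to obtain
$$\varrho_{t_j}(f,h)^p\le\varrho_t(f,h)^p\le e^{-4}\delta^p=\delta_j^p.$$
Consequently
$$\log N_j\le\log N_{j+1}+\log(1+\log_2|X|)+Cn_j.$$
Summing over $j<J$ gives
$$H(S,3\varepsilon)\le\log|X|\le(Cp/\varepsilon)^{d/2}+O_{d,p}(\log^2(1/\varepsilon)).$$
Together with (9) and §4.1, this proves $\kappa_{d,p}\approx\min(p,d)^{d/2}$.

### 4.3 The variational problem on the cube

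Let $A^*$ be the supremum of $A$ over $\mathcal C_\infty((0,1)^d)$. We first show that
$$A^*\approx d^{-d\alpha}s^{1-d}\qquad(p\ge d\ge2).\tag{13}$$

*Upper bound.* By reflection it suffices, at the cost of a factor $2^d$, to integrate over $(0,\frac12]^d$. A subgradient $\xi$ at a point of this set satisfies $\sum_i\xi_i^+\le4$. To see this, increase by almost $1/2$ each coordinate with $\xi_i>0$, and use $|f|\le1$. Therefore
$$f(y)\le f(x)+4\|y\|_\infty\qquad\text{whenever }x\le y\text{ coordinatewise in }(0,\tfrac12]^d.$$

For $k\in\{1,2,\dots\}^d$, put $a=(2^{-k_i})_i$, $R_k=\prod_i(a_i/2,a_i]$ and $|k|=\sum k_i$. For $x\in R_k$ and $\xi\in\partial f(x)$,
$$\sum_ix_i|\xi_i|=-x\cdot\xi+2\sum_ix_i\xi_i^+\le2(f(x/2)-f(x))+8\|a\|_\infty\le h_k,$$
where
$$h_k=2(f(a/4)-f(a))+20\|a\|_\infty.$$
So $\partial f(R_k)$ lies in a cross-polytope of volume $(4h_k)^d/(d!\prod a_i)$. By Hölder's inequality,
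$$\int_{R_k}(\det D^2f)^\alpha\le(4eh_k/d)^{d\alpha}\,2^{-s|k|}.$$

Let $\mathbf 1=(1,\dots,1)$. Telescoping gives $\sum_{j\ge0}h_{k+j\mathbf 1}\le28$. Since $d\alpha\ge1-s$, another application of Hölder's inequality gives
$$\sum_{j\ge0}(h_{k+j\mathbf 1}/28)^{d\alpha}2^{-sdj}\le\Big(\sum_{j\ge0}2^{-dj}\Big)^s\le2.$$
Every index lies on a diagonal that starts at some $k$ with $\min_ik_i=1$, and
$$\sum_{\min k_i=1}2^{-s|k|}\le d(s\log2)^{1-d}.$$
This proves the upper bound in (13).

*Lower bound.* Let $y=e^{1/s}(x_1\cdots x_d)^{1/d}$ and $f=e^{-y}$. The matrix $(x_ix_j\partial_{ij}f)$ has eigenvalue $y^2e^{-y}/d$ on $\mathbf 1$ and eigenvalue $ye^{-y}/d$ on $\mathbf 1^\perp$. Hence $f\in\mathcal C_\infty((0,1)^d)$ and
$$\det D^2f=d^{-d}y^{d+1}e^{-dy}(x_1\cdots x_d)^{-2}.$$
Integrate over $\{1\le y\le2\}$, using $t=-\sum\log x_i$ and $s\le1/3$:
$$A(f)\ge(e^2d)^{-d\alpha}\int_{d/s-d\log2}^{d/s}e^{-st}\frac{t^{d-1}}{(d-1)!}\,dt\ge c^dd^{-d\alpha}s^{1-d}.$$
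This proves (13).

*Conclusion for $d\ge2$.* If $p\ge d$, then $2p/d\le1/s\le3p/d$ and $1\le s^{-s/(1-s)}\le e$. So (13) gives
$$(A^*)^{1/(2\alpha)}\approx d^{-d/2}(p/d)^{d-1}.$$
By Jensen's inequality, $(A^*)^{1/(2\alpha)}$ is nondecreasing in $p$. The function $|x|^2/d$ shows that it is always at least $(2/d)^{d/2}$. Hence $(A^*)^{1/(2\alpha)}\approx d^{-d/2}$ for $p\le d$. Multiplying by $\kappa_{d,p}$ gives both stated estimates.

*The case $d=1$.* Let $m(x)=\min(x,1-x)$. Then $\int_0^1mf''\le f(0+)+f(1-)-2f(\frac12)\le4$. By Hölder's inequality,
$$A(f)\le4^\alpha\Big(\int_0^1m^{-p/(p+1)}\Big)^{1-\alpha}=4^\alpha\big((p+1)2^{p/(p+1)}\big)^{1-\alpha}.$$
Equality holds for the symmetric $f$ with $f''$ proportional to $m^{-1/(1-\alpha)}$, $f(\frac12)=-1$ and $f(0+)=1$. Raising to the power $1/(2\alpha)$ gives the formula for $K_{1,p}$. ∎

## 5. Proof of Theorem 3

Now $p=d/(d-1)$, so $s=(d-1)/(d+1)$ and $ps=d/(d+1)$. Constants in this section depend only on $d$. Write $\mathcal F=\mathcal C_\infty(\mathbb B)$. For large $\lambda$, put
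$$L=\log\lambda,\qquad t=\lambda^{-2/(d+1)},\qquad n=\lambda^sL^{1/(d+1)}.$$
We shall prove
$$H\big(\mathcal F,(Cn/\lambda)^{1/p}\big)\le Cn\qquad\text{and}\qquad\Phi(\mathcal F,\lambda)\ge cn.\tag{14}$$
By (3), the second inequality gives $H(\mathcal F,(cn/(2\lambda))^{1/p})\ge cn/2$. The relation $\varepsilon^p\asymp n/\lambda$ implies $n\asymp\varepsilon^{-d/2}\sqrt{\log(1/\varepsilon)}$, so (14) proves the theorem.

### 5.1 Cells

Let $\delta(x)=1-|x|^2$, $\psi=-\log\delta$ and $G(x)=D^2\psi(x)$. The tangential eigenvalues of $G$ are $2/\delta$, and the radial one is $2(1+|x|^2)/\delta^2$. Hence
$$\det G\asymp\delta^{-d-1},\qquad G(x)^{-1}\le\delta(x)(I-xx^T).\tag{15}$$
Let $E(x,\rho)=x+\rho G(x)^{-1/2}\overline{\mathbb B}$. We use the standard self-concordance property of this barrier [14, Chapter 2]: $E(x,\frac12)\subset\mathbb B$, and $G(x)/4\le G(y)\le4G(x)$ for $y\in E(x,\frac12)$. In particular $\delta(y)\asymp\delta(x)$ there.

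Put $\tau=1/(20\sqrt d)$ and take a maximal disjoint family of ellipsoids $E(x_i,\tau)$. If two ellipsoids of radius $\tau$ meet, their defining norms agree within a factor 4. So the sets $E(x_i,5\tau)$ cover $\mathbb B$, and hence so do the larger parallelepipeds
$$P_i=x_i+10\tau G(x_i)^{-1/2}Q\subset E(x_i,\tfrac14).$$

The sets $E(x_i,\frac12)$ have bounded overlap. Indeed, for those containing a point $y$, the disjoint sets $E(x_i,\tau)$ lie in $E(y,2)$ and have volume comparable to it.

Write $\delta_i=\delta(x_i)$. Then $|P_i|\asymp\delta_i^{(d+1)/2}$ and $|P_i|^s\asymp|P_i|/\delta_i$. Comparison of volumes gives
$$\#\{i:u\le\delta_i\le2u\}\lesssim u^{-(d-1)/2},\qquad\sum_{\delta_i\ge u}|P_i|^s\asymp\log(1/u).\tag{16}$$
The second estimate holds for small $u$ and follows by comparing the sum with $\int dx/\delta(x)$.

### 5.2 Upper bound

By density it suffices to cover those $f\in\mathcal F$ that are smooth near $\overline{\mathbb B}$. Let $\ell_i$ be the tangent plane of $f$ at $x_i$, and put $h_i=\max_{P_i}(f-\ell_i)$. The key estimate is
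$$\sum_i|P_i|^sh_i\le C.\tag{17}$$

To prove it, let $g\ge0$ be smooth and convex with $g(0)=0$. Its spherical mean $m(\rho)$ is convex and nondecreasing, with $m(0)=0$. By the mean value inequality and the divergence theorem,
$$\sup_{\mathbb B/4}g\le2^dm(\tfrac12)\le2^{d-1}m'(\tfrac12)=C\int_{\mathbb B/2}\Delta g.$$
Apply this to $f-\ell_i$ after an affine change of variables. By (15),
$$h_i\lesssim\frac{\delta_i}{|P_i|}\int_{E(x_i,1/2)}\operatorname{tr}\big((I-xx^T)D^2f\big)\,dx.$$
The integrand is nonnegative. Let $F(\rho)$ be the spherical mean of $f$, which is convex with $F'(0)=0$. By bounded overlap,
$$\sum_i|P_i|^sh_i\lesssim\int_0^1\Big((1-\rho^2)F''+\frac{d-1}\rho F'\Big)\rho^{d-1}d\rho\le(d+1)(F(1)-F(0)).$$
The right side is at most $2(d+1)$, which proves (17).

Let $\mathcal I=\{i:\delta_i\ge t\}$. The part of $\mathbb B$ not covered by these cells has measure $O(t)=O(n/\lambda)$, and there we approximate $f$ by zero. By (16),
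$$|\mathcal I|\lesssim\sum_{i\in\mathcal I}\log(2+\lambda|P_i|)\lesssim\sum_{k\ge0}(k+1)(2^kt)^{-(d-1)/2}\lesssim\lambda^s.\tag{18}$$

Put $n_i=1+\lfloor(\lambda|P_i|h_i^p)^s\rfloor$. By Hölder's inequality and (16)–(18),
$$\sum_{i\in\mathcal I}n_i\le|\mathcal I|+\lambda^s\Big(\sum_{i\in\mathcal I}|P_i|^sh_i\Big)^{d/(d+1)}\Big(\sum_{i\in\mathcal I}|P_i|^s\Big)^{1/(d+1)}\le Cn.$$
So at most $2^{Cn}$ sequences $(n_i)_{i\in\mathcal I}$ occur. Fix one of them.

On $P_i$, the convex function $f-\ell_i$ is bounded by $(n_i^{1/s}/(\lambda|P_i|))^{1/p}$. By the rescaled upper bound in (1), such functions have entropy at most $Cn_i$ at radius $(n_i/\lambda)^{1/p}$.

Also $|\ell_i|\le3$ on $P_i$, because $\ell_i\le1$, $\ell_i(x_i)\ge-1$, and $P_i$ is symmetric about $x_i$. So the affine parts have entropy at most $C\log(2+\lambda|P_i|)$ at radius $\lambda^{-1/p}$.

Assign each covered point to one cell containing it and combine these covers. The total log-cardinality is $O(n)$ and the total $p$-th power error is $O(n/\lambda)$. This is the first half of (14).

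### 5.3 Lower bound

Let $\tilde\psi$ be the supremum of the tangent planes of $\psi$ at the points $y$ with $\delta(y)\ge t$. It is convex and equals $\psi$ on $\{\delta\ge t\}$. Since $\nabla\psi(y)\cdot(x-y)\le1$ for $x,y\in\mathbb B$, we have
$$0\le\tilde\psi\le1+\log(1/t)\le L$$
for large $\lambda$. Put $f=\tilde\psi/(2L)$.

For the indices with $\delta_i\ge\sqrt t$, take the disjoint cells
$$P_i'=x_i+\tau d^{-1/2}G(x_i)^{-1/2}Q\subset E(x_i,\tau).$$
For large $\lambda$ they lie in $\{\delta\ge t\}$, so $D^2f\ge G_i:=G(x_i)/(8L)$ on $P_i'$. As a $G_i$-cube, $P_i'$ has $\rho^2=\tau^2/(8dL)$. Therefore
$$\mu(P_i')\asymp L^{-ps}|P_i|^s,\qquad\lambda\mu(P_i')^{1/s}\gtrsim\lambda^{1/2}L^{-p}\to\infty.$$

By gluing, $f+\sum_i\mathcal D_{P_i'}\subset\mathcal F$. Lemma 4, (6), (7) and (16) now give
$$\Phi(\mathcal F,\lambda)\gtrsim\lambda^sL^{-ps}\sum_{\delta_i\ge\sqrt t}|P_i|^s\asymp\lambda^sL^{1-ps}=n.$$
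This proves (14) and Theorem 3. ∎
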